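\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\KP}{\mathbb{K}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\title{On the periodicity assumption in the generalised Obata theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that a complete Riemannian manifold $M$ carries a nonconstant function $u$ whose hessian has no eigenvalues other than $-u$ and $-\frac{u+1}{2}$, with $\nabla u$ belonging to the first. Ranjan and Santhanam showed that $M$ is a compact rank-1 symmetric space if it is K\"ahler, or if the geodesics through the maximum of $u$ are $2\pi$-periodic. They asked whether periodicity can be dispensed with. We show that it can in the complex case and in the Cayley case. We show the same in the quaternionic case, except possibly for manifolds which are not homeomorphic to $\HP^n$ and whose dimension, at least $100$, satisfies strong congruence conditions.
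\end{abstract}

\section{Introduction}

Obata \cite{Ob}, in his study of equality in Lichnerowicz's eigenvalue estimate, proved that the unit sphere is the only complete manifold on which $\nabla^2u=-u\,Id$ has a nonconstant solution. Molzon and Pinney Mortensen \cite{MP} found an equation which singles out $\CP^n$ among K\"ahler manifolds.

Ranjan and Santhanam \cite{RS} proposed one condition for all the compact rank-1 symmetric spaces. Let $(M,g)$ be a smooth, connected, complete Riemannian manifold of dimension $d\ge2$, and let $u\in C^2(M)$ be nonconstant. Their condition is
\begin{equation}\tag{H}
\text{each eigenvalue of $\nabla^2u$ is $-u$ or $-\tfrac{u+1}{2}$,\quad and\quad}\nabla^2u(\nabla u)=-u\nabla u .
\end{equation}
We assume (H) throughout, and write $k$ for the multiplicity of $-u$ on $\{u\ne1\}$. The following is proved in \cite[Theorem 1, Lemmas 2 and 3]{RS}.
\begin{itemize}
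\item If $k=1$ or $k=d$, then $M$ is a round sphere or a round real projective space.
\item Otherwise $k\in\{2,4,8\}$ and $d=kn$ with $n\ge2$, and $n=2$ if $k=8$. There is a point $m$ such that $u=\cos r$, where $r$ is the distance from $m$. Each geodesic from $m$ minimizes exactly up to length $\pi$. The cut locus $C=\{r=\pi\}$ is a totally geodesic submanifold of codimension $k$. The manifold $M$ is simply connected and $H^*(M,\Z)=\Z[\xi]/(\xi^{n+1})$ with $\deg\xi=k$.
\end{itemize}
In the second case let $\KP^n$ be the complex, quaternionic or Cayley projective space, for $k=2,4,8$ respectively, with sectional curvature in $[\frac14,1]$. Theorems 3 and 4 of \cite{RS} give an isometry with $\KP^n$ if $M$ is K\"ahler, or if $M$ is a $P_{2\pi}$ manifold at $m$, so that every geodesic through $m$ has period $2\pi$. That paper ends by asking whether the latter assumption can be dropped, and suggests $\operatorname{diam}M=\pi$ as a possible substitute.

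The later work known to us \cite{Sa,GHPS1,GHPS2} allows other eigenvalues but keeps the K\"ahler assumption. The recently announced proof of the Blaschke conjecture \cite{OAI} concerns manifolds which are Blaschke at every point. Here that property is known only at $m$, and we do not use \cite{OAI}.

In this paper we answer the question completely for $k=2$ and $k=8$, and up to an explicit exceptional case for $k=4$.

\begin{theorem}
If $k=2<d$, then $(M,g)$ is isometric to $\CP^n$.
\end{theorem}

\begin{theorem}
Let $k=4$ or $8$ and $k<d$, and suppose that $(M,g)$ is not isometric to $\KP^n$. Then $\operatorname{diam}M>\pi$. Moreover, for some $1\le j<n$, there is a submanifold $M_0\subset M$ isometric to $\KP^j$, with trivial normal bundle, such that $\xi$ restricts to a generator of $H^k(M_0,\Z)$.
\end{theorem}

\begin{theorem}
The situation of theorem 2 does not occur if $n$ is a power of $2$. In particular it does not occur for $k=8$. If it occurs for $k=4$, then
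\begin{enumerate}
\item $p_1(M)=\pm2(j-1)\xi$, and $M$ is not homeomorphic to $\HP^n$;
\item either $j=1$ and $24$ divides $n-1$, or $j\ge2$ and $n-j$ is divisible by $1440$, by every prime $p\le 2j+1$, and by the least power of $2$ exceeding $j$.
\end{enumerate}
\end{theorem}

Together with the cases $k=1$ and $k=d$, these theorems give the following.

\begin{corollary}
A complete manifold satisfying {\rm(H)} is isometric to a compact rank-1 symmetric space as soon as one of the following holds:
\begin{enumerate}
\item $k\ne4$;
\item $d<100$, or $d$ is a power of $2$;
\item $M$ is homeomorphic to a compact rank-1 symmetric space;
\item $\operatorname{diam}M=\pi$.
\end{enumerate}
\end{corollary}

We have not been able to decide whether the manifolds left over by theorem 3 exist.

The proofs study the fibration of the unit sphere of $T_mM$ over $C$. For theorem 1 we estimate linking integrals. Such estimates for the Hopf invariant go back to Arnold \cite{Ar} and Gromov \cite{Gr}, and a sharp one for maps $S^3\to S^2$ is due to Guth and Lee (quoted in \cite{GMMS}). DeTurck, Gluck and Storm \cite{DGS} characterized the Hopf fibrations as minimizers of the Lipschitz constant when the base has its standard metric. In our problem the metric on the base is unknown. We eliminate it by multiplying the estimates in all degrees and applying Hodge duality. For theorem 2 we show that one fibre is a great sphere, and that this property propagates along certain geodesics of $C$.

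\section{Preliminaries}

From now on $1<k<d$. Let $E=T_mM$, and let $(S,h)$ be its unit sphere. Let $\nu$ be the normal bundle of $C$, and $\nu^1_q$ the unit sphere of $\nu_q$. We give $C$ the metric $b=\frac14g|_C$.

The distance to $C$ is $\pi-r$. Hence the geodesics issuing from $m$ are exactly the geodesics which meet $C$ orthogonally at time $\pi$, and following them identifies $S$ diffeomorphically with the unit sphere bundle of $\nu$. Thus
\[
f:S\to C,\qquad f(x)=\exp_m(\pi x),
\]
is a sphere bundle, and each fibre $F_q$ has a parametrization $\varphi_q:\nu_q^1\to F_q$. Let $h_V$ be the metric on the fibres for which the $\varphi_q$ are isometries. Let $V$ be the tangent bundle of the fibres and $H$ its $h$-orthogonal complement.

The manifold $M$ is the Thom space of $\nu$, and we take $\xi$ to be the Thom class. The manifold $C$ is simply connected, and the Gysin sequence gives $H^*(C,\Z)=\Z[e]/(e^n)$, where $e$ is the Euler class of $\nu$.

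Write $g=dr^2+g_r$ on $(0,\pi)\times S$. Parts 2 and 3 of the next lemma are essentially contained in \cite{RS}.

\begin{lemma}
\begin{enumerate}
\item $f:(S,h)\to(C,b)$ is $1$-Lipschitz.
\item Each $\varphi_q:\nu^1_q\to(S,h)$ is $1$-Lipschitz.
\item $\vol_h=\vol_{h_V}\wedge f^*\vol_b$. Hence the Jacobian $J\in(0,1]$ of $df|_H$ equals the Jacobian of $\varphi_q$ at the corresponding point.
\item If $h|_V=h_V$ at $x\in S$, then $g_r=\sin^2r\;h|_V+4\sin^2\frac r2\;h|_H$ at $x$, for all $r$.
\end{enumerate}
\end{lemma}

\pf We have $\nabla^2u=-\cos r\,dr^2-\frac12\sin r\,\partial_rg_r$. So the eigenvalues of $\frac12\partial_rg_r$ relative to $g_r$ are $\cot r$, with multiplicity $k-1$, and the larger number $\frac12\cot\frac r2$, with multiplicity $d-k$. Therefore $g_r/\sin^2r$ is nondecreasing and $g_r/(4\sin^2\frac r2)$ is nonincreasing. Both tend to $h$ as $r\to0$, and
\[
\vol_{g_r}=\sin^{k-1}r\,\bigl(2\sin\tfrac r2\bigr)^{d-k}\vol_h .
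\]
As $r\to\pi$, normal coordinates around $C$ give
\[
g_r\to4f^*b,\qquad \frac{g_r|_V}{\sin^2r}\to h_V,\qquad \frac{\vol_{g_r}}{\sin^{k-1}r}\to2^{d-k}\vol_{h_V}\wedge f^*\vol_b .
\]
Parts 1, 2 and 3 follow.

In part 4 the monotone quantity $g_r|_V/\sin^2r$ is constant, so $V$ is the eigenspace of $\cot r$ for all $r$. Then $\partial_rg_r(w,\cdot)=2\cot r\,g_r(w,\cdot)$ for $w\in V$. Hence $H$ stays orthogonal to $V$ and is the other eigenspace. Integration gives the formula. \qed

Let $c(q)\in E$ be the mean value of $\varphi_q$ over $\nu_q^1$. The map $c:C\to E$ is smooth. Put $Z=c^{-1}(0)$ and $G_q(x)=\varphi_q(x)+\varphi_q(-x)$.

\begin{lemma}
\begin{enumerate}
\item $\ip{G_q(x)}{G_q(y)}\ge0$ for all $x,y\in\nu^1_q$.
\item The following are equivalent: $q\in Z$; $G_q$ has a zero; $\varphi_q$ is the restriction of a linear isometry; $F_q$ is a great sphere.
\item If $q\notin Z$, then $\ip{y}{c(q)}>0$ for all $y\in F_q$.
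\item $Z$ is not empty.
\end{enumerate}
\end{lemma}

\pf Write $\varphi=\varphi_q$. By lemma 1, $\ip{\varphi(x)}{\varphi(y)}\ge\ip xy$. Adding this over the four pairs $(\pm x,\pm y)$ gives part 1. Averaging it over $x$ gives $\ip{c(q)}{\varphi(y)}\ge0$, and equality forces $G_q(y)=0$. In particular $G_q$ has a zero if $q\in Z$.

Suppose $G_q(x)=0$. Each half great circle from $x$ to $-x$ is sent to a curve of speed at most $1$ which joins antipodal points in time $\pi$. This curve is a unit speed geodesic. So for unit $w\perp x$,
\[
\varphi(\cos t\,x+\sin t\,w)=\cos t\,\varphi(x)+\sin t\,d\varphi_x(w),
\]
and $\varphi$ is a linear isometry. This implies that $F_q$ is a great sphere. If $F_q$ is a great sphere, then $\varphi$ is a $1$-Lipschitz diffeomorphism between unit spheres, hence an isometry, and $c(q)=0$. This proves parts 2 and 3.

Let $\sigma$ be the free involution of $S$ given by $\sigma(\varphi_q(x))=\varphi_q(-x)$. If $Z$ were empty, $x\mapsto(x+\sigma x)/|x+\sigma x|$ would be defined on all of $S$ and homotopic to the identity. But it is invariant under $\sigma$, so it has even degree. This proves part 4. \qed

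Thus $q\in Z$ exactly when the geodesics from $m$ to $q$ have period $2\pi$. Along $F_q$, for $q\in Z$, we have $J=1$, so that $df|_H$ is an isometry there.

\begin{lemma}
Let $Z_0\subset Z$ be a closed submanifold of $C$ such that $Y=f^{-1}(Z_0)$ is the unit sphere of a subspace $E_0\subset E$ of dimension $kj$. Then
\[
M_0=\{\exp_m(rx):x\in Y,\ 0\le r\le\pi\}
\]
is a submanifold isometric to $\KP^j$. In particular $M$ is isometric to $\KP^n$ if $Z=C$.
\end{lemma}

\pf The set $M_0$ is covered by the exponential images of an open ball in $E_0$ and of an open disc bundle in $\nu|_{Z_0}$, so it is a submanifold. The map $f:Y\to Z_0$ is a Riemannian submersion of a round sphere with connected totally geodesic fibres. Either $Z_0$ is a point, or this map is congruent to a Hopf fibration by the classification of Escobales and Ranjan \cite{Es,Ra}.

Part 4 of lemma 1 now shows that $M_0\setminus Z_0$ is isometric to $\KP^j\setminus\KP^{j-1}$. The omitted sets have codimension $k\ge2$. So the isometry preserves distances and extends to the completions. \qed

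\section{Proof of theorem 1}

Here $S=S^{2n-1}$ and $\dim C=2n-2$. We use the following fact \cite{GM}. On the unit sphere $S^N$, the least eigenvalue of the Laplacian on coexact $p$-forms is $(p+1)(N-p)$, and for $p=1$ the corresponding eigenforms are dual to Killing fields.

Orient $C$ so that $\int_Ce^{n-1}=1$. For $0\le j\le n-1$ let $\Omega_j$ be the $b$-harmonic form in the class $e^j$, and let $a_j$ be its $L^2$ norm. The even Betti numbers of $C$ are $1$, so $*\Omega_j$ is a constant multiple of $\Omega_{n-1-j}$. Since $\int_C\Omega_j\wedge\Omega_{n-1-j}=1$, it follows that
\begin{equation}\label{dual}
a_j\,a_{n-1-j}=1 .
\end{equation}
Part 3 of lemma 1 gives
\begin{equation}\label{volC}
a_0^2=\vol(C,b)=\frac{\vol(S)}{2\pi}=\frac{\pi^{n-1}}{(n-1)!}.
\end{equation}
Parts 1 and 3 of the same lemma give
\begin{equation}\label{pull}
\|f^*\Omega_j\|^2\le\int_S|\Omega_j|^2\circ f=2\pi a_j^2 .
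\end{equation}

For $1\le j\le n-1$ let $\alpha_j$ be the coexact $(2j-1)$-form on $S$ with $d\alpha_j=f^*\Omega_j$. Then
\begin{equation}\label{eig}
\|\alpha_j\|^2\le\frac{\|f^*\Omega_j\|^2}{4j(n-j)} .
\end{equation}
We claim that
\begin{equation}\label{link}
\int_S\alpha_j\wedge f^*\Omega_{n-j}=\pm1 .
\end{equation}
The integral does not depend on the choice of the primitive $\alpha_j$, because $H^{2j-1}(S)=0$. It is also unchanged if $\Omega_j$ or $\Omega_{n-j}$ is altered by an exact form. Indeed, by Stokes' theorem the change is the integral of the pull back of a $(2n-1)$-form on $C$, and such a form is zero. Now let $\theta$ be a $1$-form on $S$ with fibre integral $1$ and $d\theta=-f^*\Omega_1$. We may replace $\alpha_j$ by $-\theta\wedge f^*\Omega_1^{j-1}$ and $\Omega_{n-j}$ by $\Omega_1^{n-j}$. Integration along the fibres gives (\ref{link}).

By (\ref{link}), the Cauchy--Schwarz inequality, (\ref{eig}) and (\ref{pull}),
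\begin{equation}\label{chain}
a_j\,a_{n-j}\ge\frac{\sqrt{j(n-j)}}{\pi}\qquad(1\le j\le n-1).
\end{equation}
Multiplying these inequalities, we get
\[
(a_1\cdots a_{n-1})^2\ge\frac{(n-1)!}{\pi^{n-1}} .
\]
But $a_0a_1\cdots a_{n-1}=1$ by (\ref{dual}). So the left side is $a_0^{-2}$, which equals the right side by (\ref{volC}). Hence equality holds in each of (\ref{chain}), and therefore in (\ref{pull}) and (\ref{eig}) for $j=n-1$.

The form $\Omega_{n-1}$ is a constant multiple of $\vol_b$. So equality in (\ref{pull}) gives $J\equiv1$, and $*f^*\vol_b$ is dual to a unit vector field $X$ tangent to the fibres. Equality in (\ref{eig}) says that $\alpha_{n-1}$ is an eigenform with eigenvalue $4(n-1)$. The same is then true of the coexact $1$-form $*d\alpha_{n-1}$. Hence $X$ is a Killing field.

The orbits of a unit Killing field are geodesics. So every fibre is a great circle and $Z=C$. Lemma 3 completes the proof. \qed

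\section{Proof of theorem 2}

In this section $k=4$ or $8$. For $q\in Z$ let $L_q\subset E$ be the span of $F_q$; we identify it with $\nu_q$ by $\varphi_q$. The horizontal space at each $x\in F_q$ is $L_q^\perp$. Let
\[
R_x:T_qC\to L_q^\perp
\]
be the inverse of $df_x|_{L_q^\perp}$. It is an isometry. Put $A_x=R_x+R_{-x}$ and $K_q=\ker dc_q$.

\begin{lemma}
Let $q\in Z$ and $v\in T_qC$.
\begin{enumerate}
\item $\ip{A_xv}{A_yv}\ge0$ for all $x,y\in F_q$.
\item $dc_q(v)$ is the mean value of $\frac12A_xv$ over $F_q$.
\item The following are equivalent: $v\in K_q$; $A_xv=0$ for some $x\in F_q$; the map $x\mapsto R_xv$ is the restriction of a linear map $L_q\to L_q^\perp$.
\end{enumerate}
\end{lemma}

\pf Assume $|v|=1$, and put $\psi(x)=R_xv$. Take a curve $q(t)$ with velocity $v$ at $q(0)=q$, and an orthonormal frame of $\nu$ along it. The maps $\varphi_{q(t)}$ become $1$-Lipschitz maps $\varphi_t:F_q\to S$, with $\varphi_0$ the inclusion.

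We have $\partial_t\varphi_t|_{t=0}=W+\psi$ with $W$ tangent to $F_q$. Since $\varphi_t^*h\le\varphi_0^*h$ for both signs of $t$, the derivative of $\varphi_t^*h$ vanishes at $0$. This says that $W$ is a Killing field of $F_q$. After rotating the frame we may assume $W=0$, so that
\[
\varphi_t(x)=x+t\psi(x)+t^2\chi(x)+O(t^3).
\]
Here $2\ip x{\chi(x)}=-1$, because $|\varphi_t|=1$. Part 2 follows at once. Part 1 follows from lemma 2, since $G_{q(t)}(x)=tA_xv+O(t^2)$.

Let $\gamma$ be a unit speed great circle in $F_q$. Using $\gamma''=-\gamma$ and integrating by parts,
\[
2\pi\ge\int_0^{2\pi}|(\varphi_t\circ\gamma)'|^2=2\pi+t^2\int_0^{2\pi}\bigl(|(\psi\circ\gamma)'|^2-1\bigr)+O(t^3).
\]
Hence $\int_0^{2\pi}|(\psi\circ\gamma)'|^2\le2\pi$.

Suppose $A_xv=0$, and let $\gamma$ pass through $x$. Both halves of $\psi\circ\gamma$ then join the antipodal points $\pm\psi(x)$ of the unit sphere of $L_q^\perp$. The bound just proved forces them to be unit speed geodesics. As in lemma 2, $\psi$ is linear.

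If $\psi$ is linear, then $v\in K_q$ by part 2. Finally, if $v\in K_q$, the continuous nonnegative function $y\mapsto\ip{A_xv}{A_yv}$ has mean zero. So it vanishes at $y=x$. \qed

The main step is the following.

\begin{lemma}
Let $q\in Z$, let $v\in K_q$ be a unit vector, and let $q(t)$ be the geodesic of $(C,b)$ with initial velocity $v$. Then $q(t)\in Z$ for all $t\ge0$, and its horizontal lift starting at $x\in F_q$ is $\cos t\,x+\sin t\,R_xv$.
\end{lemma}

\pf It is enough to prove this for small $t$. Indeed, if it holds on $[0,t_1]$ with $t_1>0$, then $c(q(t))=0$ there, so $q'(t_1)\in K_{q(t_1)}$ and we can start again at $t_1$.

Put $F=F_q$, $L=L_q$ and $\psi(x)=R_xv$. By lemma 4, $\psi$ is a linear isometry $L\to L^\perp$. Hence
\[
\bar\beta_x(t)=\cos t\,x+\sin t\,\psi(x)\qquad(x\in F)
\]
parametrizes a great sphere $\bar F_t$. Let $\beta_x(t)$ be the horizontal lift of $q(t)$ starting at $x$. The map $x\mapsto\beta_x(t)$ is a diffeomorphism of $F$ onto $F_{q(t)}$, depending smoothly on $t$. The singular values of $df|_H$ are at most $1$ and have product $J$, so
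\begin{equation}\label{speed}
1\le|\beta_x'(t)|\le1/J(\beta_x(t)).
\end{equation}
Define
\[
\delta(t)=\int_F\bigl(|\beta_x'(t)|^2-1\bigr)dx,\qquad
\varepsilon(t)^2=\int_F|\beta_x(t)-\bar\beta_x(t)|^2dx .
\]
We fix a small $t_0>0$ and take $0\le t\le T\le t_0$. The sign $\lesssim$ denotes an inequality up to a constant independent of $t$ and $T$. On $[0,t_0]$ the volume forms of $h$ and $h_V$ on $F_{q(t)}$, pulled back to $F$, are uniformly comparable with $dx$.

The function $\delta$ is smooth and nonnegative for both signs of $t$, and $\delta(0)=0$. Hence
\[
\Lambda=\sup_{0<t\le T}\delta(t)/t^2
\]
is finite. We shall show that $\Lambda=0$ when $T$ is small.

\medskip\noindent{\em Step 1: $\delta(t)\lesssim\varepsilon(t)^2$.}
Let $\tau$ be the distance in $S$ to $\bar F_t$. The nearest point projection onto $\bar F_t$ has differential of norm at most $1/\cos\tau$. Its restriction to $F_{q(t)}$ is onto, because $\beta_x(t)$ is uniformly close to $\bar\beta_x(t)$ and so the degree is one. Therefore
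\[
\vol(S^{k-1})\le\int_{F_{q(t)}}\cos^{1-k}\tau\;\vol_h ,
\]
and $\vol(S^{k-1})-\vol_h(F_{q(t)})\lesssim\varepsilon(t)^2$. By lemma 1 the left side is $\int_{F_{q(t)}}(1-J)\vol_{h_V}$. By (\ref{speed}) we have $|\beta'_x|^2-1\lesssim1-J$, and the claim follows.

\medskip\noindent{\em Step 2: $\varepsilon(t)^2\lesssim\Lambda t^4$.}
Write
\[
\beta_x(t)=\cos\rho\;a+\sin\rho\;w ,
\]
where $\rho$ is the distance to $F$, and $a\in L$ and $w\in L^\perp$ are unit vectors. The $L^\perp$ component of $\beta_x(t)$ is $t\psi(x)+O(t^2)$. So $\rho$, $a$ and $w$ are smooth on $F\times[0,t_0]$, with initial values $0$, $x$ and $\psi(x)$.

Since $f$ is $1$-Lipschitz and $q(t)$ is minimizing for small $t$, we have $\rho(t)\ge t$. Also
\[
\int_0^t(|\beta_x'|^2-1)\,ds=2(\rho(t)-t)+\int_0^t\bigl((\rho'-1)^2+\cos^2\rho\,|a'|^2+\sin^2\rho\,|w'|^2\bigr)ds .
\]
Integrate over $F$, and let $\|\cdot\|$ be the norm of $L^2(F)$. We obtain
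\[
\int_0^t\bigl(\|\rho'-1\|^2+\|a'\|^2+s^2\|w'\|^2\bigr)ds\lesssim\Lambda t^3 .
\]
The Cauchy--Schwarz inequality now gives
\[
\|\rho(t)-t\|+\|a(t)-x\|\lesssim\sqrt\Lambda\,t^2,\qquad \|w(t)-w(t/2)\|\lesssim\sqrt\Lambda\,t .
\]
Summing the second estimate over $t,t/2,t/4,\dots$ gives $\|w(t)-\psi\|\lesssim\sqrt\Lambda\,t$. The claim follows, because
\[
|\beta_x-\bar\beta_x|\le|\rho-t|+|a-x|+t|w-\psi| .
\]

\medskip
The two steps give $\Lambda\lesssim T^2\Lambda$. So $\Lambda=0$ for small $T$, and then $\varepsilon=0$ on $[0,T]$. Thus $\beta_x=\bar\beta_x$, and $F_{q(t)}$ is the great sphere $\bar F_t$. \qed

\begin{lemma}
Each component $Z_0$ of $Z$ is a closed totally geodesic submanifold of $C$ with $T_qZ_0=K_q$. Its dimension is $k(j-1)$ for some $j\ge1$, and $Y=f^{-1}(Z_0)$ is the unit sphere of a subspace $E_0\subset E$ of dimension $kj$.
\end{lemma}

\pf Let $q\in Z$. Compose $c$ with the orthogonal projection onto the image of $dc_q$. This is a submersion near $q$, and its zero set is a submanifold of dimension $\dim K_q$ which contains $Z$ near $q$. By lemma 5, $Z$ contains the exponential image of $K_q$, which near $q$ is a submanifold of the same dimension. So the three sets agree near $q$. This proves the first assertion.

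Let $l=\dim Z_0$, and let $N$ be the normal bundle of $Z_0$ in $C$. For $x\in Y$ and $p=f(x)$ we have an orthogonal splitting
\[
E=L_p\oplus R_x(T_pZ_0)\oplus R_x(N_p).
\]
Since $R_{-x}=-R_x$ on $T_pZ_0$, each summand is unchanged when $x$ is replaced by $-x$. So we obtain three vector bundles on $P=Y/\pm1$, which is the projective bundle of $\nu|_{Z_0}$. Let $\lambda$ be the tautological line bundle of $P$.

The first summand is the pull back of $\nu$, and the second is $\lambda\otimes TZ_0$. The third is isomorphic to the pull back of $N$ by means of $A_x$, which is even in $x$ and, by lemma 4, injective on $N_p$. Hence the total Stiefel--Whitney class
\begin{equation}\label{sw}
w(\lambda\otimes TZ_0)=\sum_iw_i(Z_0)(1+\omega)^{l-i},\qquad\omega=w_1(\lambda),
\end{equation}
is pulled back from $Z_0$.

The ring $H^*(P,\Z_2)$ is free over $H^*(Z_0,\Z_2)$ on $1,\omega,\dots,\omega^{k-1}$. Also $\omega^k=w_k(\nu)$, because $C$ has no cohomology in degrees strictly between $0$ and $k$. Restricting (\ref{sw}) to a fibre gives $(1+\omega)^l\equiv1$ modulo $\omega^k$, so $k$ divides $l$.

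If $l=0$ or $l=d-k$, there is nothing more to prove. This disposes of $k=8$. So let $k=4$ and $l>0$. The coefficient of $\omega$ in the degree $2$ part of (\ref{sw}) is $(l-1)w_1(Z_0)$. The coefficient of $\omega^2$ in the degree $4$ part is $\binom{l-2}2w_2(Z_0)$. Both integers are odd, so
\begin{equation}\label{spin}
w_1(Z_0)=w_2(Z_0)=0 .
\end{equation}

Fix $q\in Z_0$. For $v\in K_q$ let $\Pi(v)$ be the image of the linear map $x\mapsto R_xv$ on $L_q$. Let $|v|=1$. By lemma 5, for $0\le t\le\frac\pi2$ the fibre over $\exp_q(tv)$ lies at distance $t$ from $F_q$. For $t=\frac\pi2$ this fibre is the unit sphere of $\Pi(v)=\Pi(-v)$. Hence every geodesic of $Z_0$ from $q$ minimizes exactly up to length $\frac\pi2$. The directions with the same cut point as $v$ are the unit vectors of the subspace
\[
K(v)=\{v'\in K_q:\Pi(v')\subset\Pi(v)\}.
\]
Thus $Z_0$ is a Blaschke manifold at $q$. For such a manifold the map sending a direction to its cut point is a bundle with fibre a sphere $S^{\kappa-1}$, and $H^*(Z_0,\Z_2)=\Z_2[s]/(s^{i+1})$ with $\deg s=\kappa$ and $\kappa i=l$ \cite[Chapters 5 and 7]{Be}. Here $\kappa=\dim K(v)$. Since $R_x$ maps $K(v)$ injectively into $\Pi(v)$, we have $\kappa\le4$.

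If $\kappa=3$, then $s^2=\Sq^1\Sq^2s=0$ and $l=3$, which is impossible. If $\kappa=1$ or $2$, then $i$ is even and $\Sq^\kappa s^{i-1}=s^i\ne0$. The Wu class of degree $\kappa$ is then nonzero, contrary to (\ref{spin}). Hence $\kappa=4$.

It follows that $R_xK(v)=\Pi(v)$ for all $x$ and $v$. So $L'=R_xK_q$ is the sum of all the $\Pi(v)$, and does not depend on $x$. By lemma 5, $Y$ is the unit sphere of $E_0=L_q\oplus L'$. \qed

\noindent{\bf Proof of theorem 2:} By lemma 3, $Z\ne C$. Take $q\notin Z$. By lemma 2, all minimizing geodesics from $m$ to $q$ make an acute angle with $c(q)$. The first variation formula shows that the distance from $q$ increases as we leave $m$ in the direction $-c(q)$. Hence $\operatorname{diam}M>\pi$.

Since $Z$ is not empty, it has a component $Z_0$. Lemmas 6 and 3 give a submanifold $M_0$ isometric to $\KP^j$, with $1\le j<n$. It is the Thom space of $\nu|_{Z_0}$, so $\xi$ restricts to a generator.

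It remains to find the normal bundle of $M_0$. Over $M_0\setminus Z_0$, the differential of $\exp_m$ identifies it with the trivial bundle with fibre $E_0^\perp$. Over $M_0\setminus\{m\}$, the projection $M\setminus\{m\}\to C$ identifies it with the pull back of $N$. On the hypersurface $r=\frac\pi2$ of $M_0$, which is a copy of $Y$, the transition map is a constant multiple of
\[
R_x:N_{f(x)}\to E_0^\perp .
\]
Deform it first by $R_x+sR_{-x}$ and then by $(1-s)A_x+2s\,dc_{f(x)}$, with $0\le s\le1$ in both cases. All these maps take $N_{f(x)}$ into $E_0^\perp$.

The first family is injective for $s<1$ because $R_{\pm x}$ are isometries, and for $s=1$ by lemma 4. The second is injective because, again by lemma 4, its value on a nonzero $v\in N_{f(x)}$ has positive inner product with $A_xv$. So the transition map is homotopic through isomorphisms to $2\,dc_{f(x)}$. This map depends only on $f(x)$, and therefore extends as an isomorphism over the disc bundle $M_0\cap\{r\ge\frac\pi2\}$. Hence the normal bundle is trivial. \qed

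\section{Proof of theorem 3}

Let $M_0$ and $j$ be as constructed above, and put $\mu=n-j$. Since $\xi^j$ restricts to a generator of the top cohomology of $M_0$, the Poincar\'e dual of $M_0$ is $\pm\xi^\mu$. A trivialization of the normal bundle gives a Pontryagin--Thom map
\[
\Phi:M\to S^{k\mu}
\]
which pulls back a generator to $\xi^\mu$. So all Steenrod operations of positive degree vanish on $\xi^\mu$.

Modulo $2$ we have $\Sq\xi=\xi+\xi^2$. Hence $(1+\xi)^\mu\equiv1$ modulo $2$ and $\xi^{j+1}$. This means that
\begin{equation}\label{two}
\text{$\mu$ is divisible by the least power of $2$ exceeding $j$.}
\end{equation}
If $n$ were a power of $2$, then $\mu$ and $j$ would have the same $2$-adic valuation, contradicting (\ref{two}). This proves the first assertion.

From now on $k=4$.

\medskip\noindent{\bf Proof of 3(1):} The class $p_1(M)$ restricts to $p_1(\HP^j)$, which is $2(j-1)$ times a generator. So $p_1(M)=\pm2(j-1)\xi$. Since $j<n$ and rational Pontryagin classes are topological invariants \cite{No}, $M$ is not homeomorphic to $\HP^n$.

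\medskip\noindent{\bf Proof of 3(2):} The computation is of the kind used for the James numbers in \cite{AT,SS}. The bundle $\nu$ is spin. Its half spin bundles $\Sigma^\pm$ are $SU(2)$ bundles with $c_2(\Sigma^-)-c_2(\Sigma^+)=e$. Write $c_2(\Sigma^+)=-ae$ with $a\in\Z$. The $K$-theory Thom class $y\in K(M)$ of $\nu$ is a difference of quaternionic bundles, and
\[
\ch y=2\cosh\sqrt{a\xi}-2\cosh\sqrt{(a-1)\xi}=\xi+\frac{2a-1}{12}\,\xi^2+\cdots .
\]
In particular $K(M)=\Z[y]/(y^{n+1})$.

Suppose first that $j=1$. Then $p_1(M)=0$, and $\mu=n-1$ is even by (\ref{two}). So $y^\mu$ is the complexification of a real virtual bundle, and $M$ is a spin manifold of dimension $4$ modulo $8$. By the divisibility theorem of Atiyah and Hirzebruch \cite{AH},
\[
\int_M\hat A(M)\ch y^\mu=\pm\frac{\mu(2a-1)}{12}
\]
is an even integer. Hence $8$ divides $\mu$.

Modulo $3$ write $\mathcal P^1\xi=\eta\xi^2$. The Adem relation $\mathcal P^1\mathcal P^1=2\mathcal P^2$ gives $2\eta^2\xi^3=2\xi^3$. Since $n\ge3$, we get $\eta\ne0$. Now $0=\mathcal P^1\xi^\mu=\mu\eta\xi^n$, so $3$ divides $\mu$. Thus $24$ divides $n-1$.

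Suppose next that $j\ge2$. Then $Z_0=\HP^{j-1}$ and $\nu|_{Z_0}$ is the tautological quaternionic line bundle. So one of $\Sigma^\pm$ is trivial over $Z_0$. Since $e$ restricts to a generator of $H^4(Z_0,\Z)$, we have $a=0$ or $1$. Reversing the orientation of $\nu$ if necessary, we may assume $a=1$.

Identify $y$ with its Chern character. Then $y=2\cosh\sqrt\xi-2$, that is, $\xi=y\,\Theta(y)$ with
\[
\Theta(y)=\sum_{i\ge0}(-1)^i\frac{2\,(i!)^2}{(2i+2)!}\,y^i=1-\frac y{12}+\frac{y^2}{90}-\cdots .
\]
The pull back by $\Phi$ of a generator of $\tilde K(S^{4\mu})$ has Chern character $\pm\xi^\mu$. Therefore the coefficients of $y,\dots,y^j$ in $\Theta^\mu$ are integers.

The first two are $-\mu/12$ and $\mu(5\mu+11)/1440$. So $12$ divides $\mu$. Then $5\mu+11$ is prime to $30$, and $1440$ divides $\mu$.

Finally let $p\le2j+1$ be an odd prime, and put $i=\frac{p-1}2$. The coefficient of $y^i$ in $\Theta$ has $p$-adic valuation $-1$, while the earlier coefficients are $p$-integral. The integrality of the coefficient of $y^i$ in $\Theta^\mu$ shows that $p$ divides $\mu$. With (\ref{two}), this completes the proof. \qed

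\noindent{\bf Concluding Remarks:}
\begin{enumerate}
\item For $n\le1441$, the only quaternionic cases left open are $n=25,49,73,\dots$ with $p_1(M)=0$.
\item In any remaining case, lemma 6 and theorem 3 confine the directions of the $2\pi$-periodic geodesics through $m$ to finitely many subspaces of $T_mM$ of codimension at least $96$. So it is enough, for example, that these directions have positive measure.
\item No local argument based on parts 1--3 of lemma 1 can remove the exception. Consider the projection $(z,z')\mapsto z'$ of the unit sphere of $\mathbb R^k\times\mathbb R^{d-k}$, over the open unit ball. Give the ball the metric conformal to the flat one with volume form $(1-|z'|^2)^{(k-2)/2}dz'$, and parametrize the fibres by scaling. These three parts hold, but only one fibre is a great sphere.
\end{enumerate}

\noindent{\bf Question:} Is there a manifold satisfying (H) which has the cohomology ring of $\HP^{25}$ and vanishing first Pontryagin class?

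\end{document}
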